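\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\iECC}{\mathsf{iECC}}
\newcommand{\bits}{\{0,1\}}
\newenvironment{attack}[1]
  {\begin{framed}\centerline{\textbf{Attack #1}}\smallskip\noindent\ignorespaces}
  {\end{framed}}

\title{A Short Proof of the $13/47$ Bound on the Error Resilience\\
of Interactive Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An \emph{interactive error-correcting code} ($\iECC$) is a two-way protocol
that delivers Alice's $k$-bit message to Bob although an adversary flips some
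fraction of the bits, in either direction. Gupta and Zhang proved that this
fraction cannot exceed $\frac{13}{47}$ as $k$ grows. Their proof balances three
attacks over four parameters and relies on Ramsey's theorem, Tur\'an's theorem
and a triangle-counting bound.

We give a short proof of the same theorem. It has two attacks and one
parameter, and it uses no extremal graph theory. Each attack comes from a
single random experiment. The message length needed to come within $2\epsilon$
of $\frac{13}{47}$ also drops, from $100\epsilon^{-4}$ to
$\epsilon^{-2}\ln(1/\epsilon)$.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Suppose that Alice must get a long message to Bob over a binary channel
controlled by an adversary. If only Alice speaks, the adversary needs to flip
about a quarter of the bits and no more. Indeed, some two codewords differ in
at most about half of their positions~\cite{Plotkin60}, and she can hand Bob a
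word midway between them.

\paragraph{Interactive Error-Correcting Codes.}
Gupta, Kalai and Zhang~\cite{GKZ22} studied what changes when Bob may reply.
In an \emph{interactive error-correcting code} ($\iECC$), the length of the
protocol and the order of speaking are fixed in advance. Bob's bits count
towards the length, and they can be flipped just like Alice's. Replies do help:
Efremenko, Kol, Saxena and Zhang~\cite{EKSZ22} built an $\iECC$ that tolerates
a $\frac14+10^{-5}$ fraction of flips. In the other direction, \cite{GKZ22}
proved an upper bound of $\frac27$, which Gupta and Zhang~\cite{GZ23a,GZ23b}
lowered to $\frac{13}{47}$. We know of no better bound and of no other proof of
this one.

The argument of~\cite{GZ23a} cuts the protocol into two sections and considers
three attacks. One of these needs three inputs whose encodings are pairwise
close. It finds them by counting triangles in a graph, and then runs an online
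procedure to build a word close to all three. Another needs a large set of
inputs with pairwise close transcripts, supplied by Ramsey's theorem, and then
a good pair within that set, supplied by Tur\'an's theorem. Both analyses
distinguish cases according to how much Bob speaks. Finally, a linear program
in the four speaking times shows that some attack is cheap.

We prove the same bound without these steps.

\begin{theorem}[Main Result]\label{thm:intro}
Let $0<\epsilon\le\frac1{10}$ and $k\ge\epsilon^{-2}\ln(1/\epsilon)$. No binary
$\iECC$ for $k$-bit messages is resilient to a $\frac{13}{47}+2\epsilon$
fraction of bit flips.
\end{theorem}

Two observations are responsible for the simplification.
\begin{enumerate}
\item \emph{With three inputs, the total cost is all that is needed.}
Berlekamp's attack~\cite{Berlekamp64} can take over from three executions whose
costs are unequal, as long as their sum is small. So the encodings need not be
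pairwise close, and no central word has to be built. Linearity of expectation
bounds the sum, and the bound does not depend on who speaks when. One attack
then does the work of the first two attacks of~\cite{GZ23a}.

\item \emph{Two inputs can be made close and still be independent.}
Draw two random inputs, and condition on their transcripts agreeing in a random
sample of positions. The transcripts are then unlikely to be far apart. Given
the sample and the bits found there, the inputs remain independent and
identically distributed, so their later bits differ at most half of the time.
This replaces both Ramsey's theorem and Tur\'an's theorem in the third attack
of~\cite{GZ23a}.
\end{enumerate}

\section{Related Works}

We indicate here where each ingredient of the proof comes from.

\subsection{Interactive Error-Correcting Codes}

The closest work is~\cite{GZ23a}, whose result was published
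in~\cite{GZ23b}. The constant $\frac{13}{47}$, the cut after a $\frac{21}{47}$
fraction of the rounds, and the adversary's basic moves are all due to that
paper. Our Attack~1 is a simplified merger of its first two attacks, and our
Attack~2 is its third attack with a new way of choosing the inputs. Our
contribution is the analysis, which assumes none of that paper's lemmas.

The $\frac27$ bound of~\cite{GKZ22} comes from trading off honest feedback
against useless feedback. Lemma~\ref{lem:triple} makes the same trade for three
inputs. The conditioning in Lemma~\ref{lem:pair} is an instance of
\emph{dependent random choice}, surveyed by Fox and Sudakov~\cite{FS11}.
Hashing strings by a random sample of their coordinates is also familiar from
the work of Indyk and Motwani~\cite{IM98}.

\subsection{Error-Correcting Codes with Feedback}

If Bob's replies are free and never corrupted, the threshold is $\frac13$ of
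Alice's bits~\cite{Berlekamp64,Zigangirov76,SW92}. The impossibility half of
this result is a majority strategy on three inputs that goes back to Berlekamp.
Lemma~\ref{lem:endgame} is that strategy, in the form used in~\cite{GZ23a},
started from arbitrary costs in place of zero costs. We include its proof.

\section{Preliminaries}

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$. The $i$'th bit of a string $s$ is $s[i]$, and
$\Delta$ denotes Hamming distance.

\subsection{Interactive Error-Correcting Codes}

\begin{definition}[Interactive Error-Correcting Code]
An $\iECC$ for $k$-bit messages is a protocol with a fixed number $n$ of
rounds, in each of which a predetermined party sends one bit. Alice's bits
depend on her input $x\in\bits^k$ and on the bits she has received so far.
Bob's bits and his final output depend on the bits he has received so far,
which form his \emph{view}.

An \emph{execution} is specified by an input together with the bit delivered in
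each round. Its \emph{cost} is the number of rounds in which the bit delivered
differs from the bit sent. The $\iECC$ is \emph{$\alpha$-resilient} if Bob
outputs Alice's input in every execution of cost at most $\alpha n$.
\end{definition}

An online adversary can produce any given execution on its input, by flipping
the bits of a fixed set of rounds. We take the parties to be deterministic, and
return to random coins at the end of Section~\ref{sec:proof}.

\subsection{Important Lemmas}

Besides Markov's inequality, we need only the following standard facts.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Two independent samples from a distribution on at most $N$ values are
equal with probability at least $1/N$. In particular, two independent,
identically distributed bits differ with probability at most $\frac12$.
\item If each of $K\ge4$ items is labelled with a bit, then a uniformly random
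set of three items contains both labels with probability at most
$\frac34+\frac1K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Cauchy--Schwarz bound $\sum_i p_i^2\ge1/N$. For (b), let $j$
items have label $1$. The probability is
$\frac{3j(K-j)}{K(K-1)}\le\frac{3K}{4(K-1)}\le\frac34+\frac1K$.
\end{proof}

\begin{theorem}[Hoeffding~\cite{Hoeffding63}]\label{thm:hoeffding}
A sum of at most $n$ independent uniform bits exceeds its mean by more than
$\epsilon n$ with probability at most $e^{-2\epsilon^2n}$.
\end{theorem}

\section{Impossibility Bound on the Error Resilience of an
\texorpdfstring{$\iECC$}{iECC}}

We say that an attack \emph{succeeds with cost $\tau$} if it produces two
executions, on distinct inputs and each of cost at most $\tau$, in which Bob
has the same view. Bob must be wrong in one of the two, so
Theorem~\ref{thm:intro} follows from the next statement.

\begin{theorem}\label{thm:main}
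Let $0<\epsilon\le\frac1{10}$ and $k\ge\epsilon^{-2}\ln(1/\epsilon)$. Against
every $n$-round $\iECC$ for $k$-bit messages, some attack succeeds with cost
$\left(\frac{13}{47}+2\epsilon\right)n$.
\end{theorem}

If $n<k$, two inputs give Bob the same view with no noise at all. So we assume
$n\ge k$, and note that $\epsilon n\ge\epsilon k\ge2$.

Call the first $m=\lceil\frac{21}{47}n\rceil$ rounds the \emph{first section}
and the rest the \emph{second section}. Let $A$ and $B$ be the numbers of bits
that Alice and Bob send in the second section, so that $A+B=n-m$. The proof
turns on a single comparison. If $A\le m$, then Attack~1 costs about
$\frac{13}{21}m$. If $A\ge m$, then Attack~2 costs about $\frac12(n-m)$. The
value of $m$ is chosen to balance these two costs.

\subsection{Attack 1}

The adversary follows three executions at once and delivers the same bits in
all of them. Bob then has the same view in all three, and so sends the same
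bits. In a round of Alice, \emph{delivering the majority} means delivering a
bit that she sends in at least two of the executions. This adds $0$ to the
total of the three costs if her three bits agree, and $1$ otherwise.

\begin{lemma}\label{lem:triple}
There are three executions of the first section, on distinct inputs and with
the same view for Bob, whose total cost is at most
$\left(\frac67+\epsilon\right)m$.
\end{lemma}

\begin{proof}
Choose a uniformly random set of three inputs, and deliver the majority in each
of Alice's rounds. For Bob's rounds, choose one of two modes at the outset,
independently of the inputs.
\begin{itemize}
\item With probability $\frac37$, deliver all of Bob's bits unchanged. Each
round of Bob adds $0$ to the total cost, and each round of Alice adds at most
$1$.
\item With probability $\frac47$, replace each of Bob's bits by a fresh uniform
bit. Each round of Bob adds $3$ with probability $\frac12$, and $0$ otherwise.
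Once the uniform bits are fixed, Alice's bit in a given round is a function of
her input alone, and the triple of inputs is still uniform. By
Lemma~\ref{lem:basic}(b), each round of Alice adds at most
$\frac34+2^{-k}\le\frac34+\epsilon$ in expectation.
\end{itemize}
Overall, a round of Alice adds at most
$\frac37+\frac47\left(\frac34+\epsilon\right)\le\frac67+\epsilon$ in
expectation, and a round of Bob adds $\frac47\cdot\frac32=\frac67$. Some
outcome has total cost at most the expectation.
\end{proof}

\begin{lemma}\label{lem:endgame}
Take three executions of the first section with the same view for Bob and with
total cost $S$. If $\tau$ is an integer with $S\le2\tau$ and $S+A\le3\tau$,
then two of them extend to full executions with the same view for Bob, each of
cost at most $\tau$.
\end{lemma}

\begin{proof}
Deliver all of Bob's remaining bits unchanged. The median of the three costs
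starts at no more than $S/2\le\tau$. As long as it is below $\tau$, deliver the
majority in Alice's rounds. Each such round raises at most one cost, and raises
it by $1$. If the median never reaches $\tau$, the two cheapest executions are
as required.

Otherwise, consider the first moment at which the costs are
$c_1\le c_2=\tau\le c_3$, and let $R$ be the number of rounds that Alice has
left. Then
\[
c_1+2\tau+R\;\le\;c_1+c_2+c_3+R\;\le\;S+A\;\le\;3\tau,
\]
so $c_1+R\le\tau$. From now on, deliver the bits that Alice sends in execution
$2$. That execution ends with cost $\tau$, and execution $1$ ends with cost at
most $c_1+R\le\tau$.
\end{proof}

\begin{attack}{1}
In the first section, follow the three executions of Lemma~\ref{lem:triple}. In
the second section, extend two of them by Lemma~\ref{lem:endgame}, with
$\tau=\left\lceil\left(\frac{13}{21}+\epsilon\right)m\right\rceil$.
\end{attack}

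\begin{lemma}\label{lem:attack1}
If $A\le m$, then Attack~1 succeeds with cost
$\left\lceil\left(\frac{13}{21}+\epsilon\right)m\right\rceil$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:endgame} applies, since
$S\le\left(\frac67+\epsilon\right)m\le2\tau$ and
$S+A\le\left(\frac{13}7+\epsilon\right)m\le3\tau$.
\end{proof}

\subsection{Attack 2}

Now suppose that $A\ge m$. The adversary will make Bob hear an input $x$ in the
first section and another input $y$ in the second. Alice will see a noiseless
first section, followed by a fixed string $b\in\bits^B$ in place of Bob's
replies. For inputs $w,x,y$, define the following strings.
\begin{itemize}
\item $T(w)\in\bits^m$ lists the bits sent by both parties in the first section
when the input is $w$ and there is no noise.
\item $a(w;b)\in\bits^A$ is what Alice sends in the second section if she holds
$w$, has received Bob's part of $T(w)$, and goes on to receive $b$.
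\item $\beta(x,y;b)\in\bits^B$ is what Bob sends in the second section if he
has received Alice's part of $T(x)$ and goes on to receive $a(y;b)$.
\end{itemize}
The cost of the attack will be made up of three distances:
\[
C=\Delta\bigl(T(x),T(y)\bigr),\qquad
D=\Delta\bigl(a(x;b),a(y;b)\bigr),\qquad
F=\Delta\bigl(b,\beta(x,y;b)\bigr).
\]

\begin{lemma}\label{lem:pair}
There are inputs $x\ne y$ and a string $b\in\bits^B$ for which
\[
C\le\left(\tfrac12+\epsilon\right)m,\qquad
D\le\left(\tfrac12+\epsilon\right)A,\qquad
F\le\tfrac12B+\epsilon n.
\]
\end{lemma}

\begin{proof}
Let $r=\lceil\epsilon k\rceil\le k/2$. Choose $x,y\in\bits^k$, $b\in\bits^B$ and
$I=(i_1,\dots,i_r)\in[m]^r$ uniformly and independently. Put
$h(w)=\bigl(T(w)[i_1],\dots,T(w)[i_r]\bigr)$, and let $E$ be the event that
$h(x)=h(y)$. Applying Lemma~\ref{lem:basic}(a) for each $I$ gives
$\Pr[E]\ge2^{-r}$. We bound the probability, given $E$, that each of the four
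requirements fails. Recall that $e^{-2\epsilon^2k}\le\epsilon^2$.

\begin{enumerate}
\item We have
$\Pr[x=y\mid E]\le2^{r}\cdot2^{-k}\le2^{-k/2}\le e^{-2\epsilon^2k}\le\epsilon^2$.

\item For fixed $x$ and $y$, the event $E$ has probability $(1-C/m)^r$. Hence
\[
\Pr\left[C>\left(\tfrac12+\epsilon\right)m\;\middle|\;E\right]
\le2^r\left(\tfrac12-\epsilon\right)^r\le e^{-2\epsilon r}\le\epsilon^2.
\]

\item Fix $I$, $b$ and the common value $\sigma$ of $h(x)$ and $h(y)$. Then $x$
and $y$ are independent and uniform on $h^{-1}(\sigma)$. By
Lemma~\ref{lem:basic}(a), the strings $a(x;b)$ and $a(y;b)$ differ in any given
position with probability at most $\frac12$. So $\mathbb E[D\mid E]\le A/2$,
and Markov's inequality gives
\[
\Pr\left[D>\left(\tfrac12+\epsilon\right)A\;\middle|\;E\right]
\le\frac1{1+2\epsilon}\le1-\epsilon.
\]

\item Fix $x$, $y$ and $I$ for which $E$ holds; then $b$ is still uniform. Bob
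sends the $j$'th bit of $\beta(x,y;b)$ before Alice receives $b[j]$, so this
bit is determined by $b[1],\dots,b[j-1]$. It therefore differs from $b[j]$ with
probability $\frac12$, whatever those earlier bits are. Thus $F$ is a sum of
$B$ independent uniform bits, and Theorem~\ref{thm:hoeffding} gives
\[
\Pr\left[F>\tfrac12B+\epsilon n\;\middle|\;E\right]
\le e^{-2\epsilon^2n}\le\epsilon^2.
\]
\end{enumerate}
The four bounds add up to $1-\epsilon+3\epsilon^2<1$, so some outcome meets all
the requirements.
\end{proof}

\begin{attack}{2}
Take $x,y,b$ from Lemma~\ref{lem:pair}, and let $w\in\{x,y\}$ be Alice's input.
To Bob, deliver Alice's part of $T(x)$, followed by $a(y;b)$. To Alice, deliver
Bob's part of $T(w)$, followed by $b$.
\end{attack}

\begin{lemma}\label{lem:attack2}
If $A\ge m$, then Attack~2 succeeds with cost $\frac12(n-m)+2\epsilon n$.
\end{lemma}

\begin{proof}
Bob's view does not depend on $w$. In the first section, Alice sends her part
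of $T(w)$ and Bob sends his part of $T(x)$, so the cost is
$\Delta(T(w),T(x))$. In the second section, they send $a(w;b)$ and
$\beta(x,y;b)$, so the cost is $\Delta(a(w;b),a(y;b))+F$. The whole execution
thus costs $D+F$ if $w=x$, and $C+F$ if $w=y$. Since $m\le A$, both are at most
\[
\left(\tfrac12+\epsilon\right)A+\tfrac12B+\epsilon n
\;\le\;\tfrac12(n-m)+2\epsilon n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\frac{21}{47}n\le m\le\frac{21}{47}n+1$ and $\epsilon n\ge2$. If
$A\le m$, Lemma~\ref{lem:attack1} gives an attack of cost
\[
\left\lceil\left(\tfrac{13}{21}+\epsilon\right)m\right\rceil
\le\tfrac{13}{47}n+\epsilon n+2\le\left(\tfrac{13}{47}+2\epsilon\right)n.
\]
If $A\ge m$, Lemma~\ref{lem:attack2} gives an attack of cost
$\frac12(n-m)+2\epsilon n\le\left(\frac{13}{47}+2\epsilon\right)n$.
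\end{proof}

\paragraph{Random coins.}
Bob's two views are identical, so even a randomized guess is right with
probability at most $\frac12$ on one of the two inputs. This is the conclusion
that~\cite{GZ23a} draws for $k>100\epsilon^{-4}$. The definition in that paper
also allows the parties to toss coins, provided that Bob is correct with
probability~$1$. There are only finitely many inputs and sets of flipped
rounds, so one fixing of the coins then works for all of them, and
Theorem~\ref{thm:intro} applies to the resulting deterministic protocol.

\end{document}
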